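\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Rel}{\mathrm{Rel}}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that the interleaving distance is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bjerkevik, Botnan and Kerber: over any
finite field, it is NP-complete to decide if two bigraded, interval
decomposable persistence modules are $1$-interleaved, and NP-hard to
approximate their interleaving distance within a factor below $3$. The core of
the theorem is the hardness of finding two mutually inverse matrices with
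prescribed zeros. We reduce SAT to this problem in one step, using one index
for each clause and each literal. A satisfying assignment is read off from two
kinds of entries of the product, and in the other direction both matrices are
given by an explicit formula. We also recover the result for indecomposable
modules.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
A \emph{persistence module} over $\R^d$ assigns a vector space to each point
of $\R^d$, and a linear map to each pair $p\leq q$, in a functorial way. Such
modules describe the homology of data filtered by $d$ parameters. They are
commonly compared by the \emph{interleaving distance}, which measures how far
two modules must be shifted before they admit maps that are mutually inverse
up to the shift. Lesnick~\cite{lesnick} showed that over prime fields no stable
distance is more discriminating, so one would like to compute it.

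For $d=1$ this takes polynomial time. For $d=2$, Bjerkevik and
Botnan~\cite{bb} showed it to be at least as hard as \emph{constrained
invertibility} (CI), the problem of solving $AB=I$ when given entries of $A$
and $B$ must vanish. Bjerkevik, Botnan and Kerber~\cite{bbk} then proved that
CI is NP-complete, and sharpened the reduction to exclude approximation
factors below $3$. Their proof for CI passes through a second problem, with
rectangular matrices and a partially specified product. They reduce 3SAT to it
by variable and clause gadgets, and return to CI by two enlargements of the
matrices, one of which needs a completion lemma for one-sided inverses. The
passage from CI to modules was later streamlined and generalized by
Bjerkevik~\cite[Lemma~6.12]{bjerkevik}. For the hardness of CI itself, later
accounts~\cite{bb-p,survey} rely on~\cite{bbk}, and we know of no other proof.

\paragraph{Our contributions.}
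We reprove the main theorem of~\cite{bbk}, with the same fields, the same class
of modules and the same factor $3$. The new ingredient is
Lemma~\ref{lem:sat}, a direct reduction from SAT to CI that is specified by
three rules and verified in two paragraphs. It replaces the intermediate
problem, the gadgets, both enlargements and the completion lemma. The saving
comes from letting invertibility do the work of the variable gadget: a column
of an invertible matrix is never zero, so a column with only two free entries
already selects a truth value. Encoding a truth value by a non-zero pair of
scalars, and using a diagonal block as slack, are ideas that appear
in~\cite[Section~3]{bb} and~\cite[Section~2]{bbk}.

The remaining steps are short versions of known arguments. Interleavings of
sums of staircase modules are described by matrices as in~\cite{bb,bbk}. Our
staircases are a variant of Bjerkevik's~\cite{bjerkevik}, and amount to the
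classical Fr\'echet embedding of a finite metric space. For membership in NP we
follow Lesnick's description of interleavings by quadratic
equations~\cite[Section~2.11]{thesis}. All of this is proved below; the only
result we import is that satisfiability of CNF formulas (SAT) is
NP-complete~\cite{cook}.

\paragraph{Outline.}
Section~\ref{sec:ci} reduces SAT to CI. Section~\ref{sec:modules} fixes the
terminology for modules, and Section~\ref{sec:hardness} completes the proof of
the main theorem. Section~\ref{sec:indec}, which is not needed for that proof,
treats indecomposable modules. Section~\ref{sec:conclusion} contains closing
remarks.

\section{The CI problem}
\label{sec:ci}

Fix a finite field $\F$ and write $[n]=\{1,\ldots,n\}$. A \emph{CI instance}
is a triple $(n,P,Q)$ with $n\geq1$ and $P,Q\subseteq[n]\times[n]$, encoded as
two $n\times n$ patterns. A \emph{solution} is a pair $A,B\in\F^{n\times n}$
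with
\[
AB=I,\qquad A_{i,j}=0\ \text{ for }(i,j)\in P,\qquad
B_{i,j}=0\ \text{ for }(i,j)\in Q.
\]
The problem CI asks whether a solution exists.

\paragraph{Hardness of CI.}
Let $\phi$ be a CNF formula. Let $C$ be its set of clauses, and let $L$ consist
of the literals $x$ and $\neg x$ for all its variables $x$. We regard a clause
as a subset of $L$. We may assume that no clause contains both $x$ and
$\neg x$, since such clauses can be dropped, and that $C\neq\emptyset$.

Index the rows and columns of $A$ and $B$ by $C\sqcup L$. For every clause $c$
and every variable $x$, prescribe the following zeros:
\begin{enumerate}
\item[(i)] row $c$ of $A$ vanishes outside column $c$ and the columns
$\ell\in c$;
\item[(ii)] $B_{c,c}=0$;
\item[(iii)] column $x$ of $B$ vanishes outside the rows $x$ and $\neg x$.
\end{enumerate}
For example, take the clauses $c_1=x\vee y$ and $c_2=\neg x\vee y$. With the
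indices ordered as $c_1,c_2,x,\neg x,y,\neg y$, and with $*$ marking a free
entry, the instance is
\[
\left(\begin{array}{cc|cccc}
{*}&0&*&0&*&0\\
0&*&0&*&*&0\\\hline
{*}&*&*&*&*&*\\
{*}&*&*&*&*&*\\
{*}&*&*&*&*&*\\
{*}&*&*&*&*&*
\end{array}\right)
\left(\begin{array}{cc|cccc}
0&*&0&*&0&*\\
{*}&0&0&*&0&*\\\hline
{*}&*&*&*&0&*\\
{*}&*&*&*&0&*\\
{*}&*&0&*&*&*\\
{*}&*&0&*&*&*
\end{array}\right)=I.
\]

\begin{lemma}
\label{lem:sat}
The formula $\phi$ is satisfiable exactly when $AB=I$ has a solution obeying
(i)--(iii).
\end{lemma}

\begin{proof}
``$\Leftarrow$'': For each variable $x$, column $x$ of the invertible matrix
$B$ is non-zero. By (iii) we can choose $\ell\in\{x,\neg x\}$ with
$B_{\ell,x}\neq0$. Declare this literal false and its negation true. Now let
$c$ be a clause. By (i) and (ii),
\[
1=(AB)_{c,c}=\sum_{\ell\in c}A_{c,\ell}B_{\ell,c},
\]
so $A_{c,\ell}\neq0$ for some $\ell\in c$. Let $x$ be the variable of $\ell$.
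As $c$ does not contain the negation of $\ell$, rules (i) and (iii) give
\[
0=(AB)_{c,x}=A_{c,\ell}B_{\ell,x}.
\]
Hence $B_{\ell,x}=0$. So $\ell$ was not declared false, and $c$ is satisfied.

``$\Rightarrow$'': Fix a satisfying assignment and choose one true literal in
each clause. Let $X$ be the $C\times L$ matrix whose row $c$ has a $1$ at the
literal chosen for $c$, and zeros elsewhere. Put
\[
A=\begin{pmatrix} I& X\\ X^T& X^TX-I\end{pmatrix},\qquad
B=\begin{pmatrix} I-XX^T& X\\ X^T& -I\end{pmatrix}.
\]
Multiplying out gives $AB=I$. Rule (i) holds by the choice of $X$, and (ii)
holds because $XX^T$ has ones on its diagonal. If $\ell$ is a false literal,
then column $\ell$ of $X$ is zero, so column $\ell$ of $B$ vanishes outside row
$\ell$. Thus (iii) holds for every false variable. For every true variable $x$,
swap the columns $x$ and $\neg x$ of $B$, and also the rows $x$ and $\neg x$ of
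$A$. This preserves $AB=I$, (i) and (ii), and establishes (iii).
\end{proof}

The instance can be written down in polynomial time, and a solution is checked
by one matrix multiplication. We have proved:

\begin{theorem}
\label{thm:ci}
Over $\F$, deciding whether a CI instance has a solution is NP-complete.
\end{theorem}

\section{Modules and Interleavings}
\label{sec:modules}

We order $\R^2$ coordinatewise and abbreviate $p+(\eps,\eps)$ to $p+\eps$.
Vectors are rows, matrices act on the right, and $e_1,e_2,\ldots$ are the
standard basis vectors.

\paragraph{Persistence modules.}
A \emph{persistence module} $M$ is a functor from the poset $\R^2$ to
$\F$-vector spaces. Its value at $p$ is written $M_p$, and the maps
$M_p\to M_q$ for $p\leq q$ are its \emph{internal maps}. Morphisms are natural
transformations, and direct sums are formed pointwise. A non-zero module is
\emph{indecomposable} if it is not a direct sum of two non-zero modules.

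Let $\langle a\rangle=\{p\in\R^2\mid p\geq a\}$. A \emph{staircase} is a set
$S=\langle a_1\rangle\cup\dots\cup\langle a_k\rangle$, where $k\geq1$ and the
\emph{corners} $a_1,\ldots,a_k$ have increasing first and decreasing second
coordinates. Its \emph{staircase module} is $\F$ on $S$ and $0$ elsewhere, with
identity maps within $S$. Staircase modules are interval modules, so their
direct sums are interval decomposable.

\paragraph{Interleavings.}
For $\eps\geq0$, the \emph{shift} $M^\eps$ is the module with
$M^\eps_p=M_{p+\eps}$. An \emph{$\eps$-interleaving} of $M$ and $N$ consists of
morphisms $f\colon M\to N^\eps$ and $g\colon N\to M^\eps$ such that, for all
$p$, the composites $g_{p+\eps}\circ f_p$ and $f_{p+\eps}\circ g_p$ are the
internal maps $M_p\to M_{p+2\eps}$ and $N_p\to N_{p+2\eps}$. The
\emph{interleaving distance} $d_I(M,N)$ is the infimum of those $\eps$ for
which an $\eps$-interleaving exists.

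\paragraph{Representation of persistence modules.}
As in~\cite{bbk}, an algorithm receives a module in \emph{graded matrix
representation}. This is a list of generators $e_i$ with grades
$\gamma_i\in\mathbb{Q}^2$, and a list of relations $r_k$, which are linear
combinations of the generators, with grades $\rho_k\in\mathbb{Q}^2$. Setting
\[
\Gen^M_p=\spn\{e_i\mid\gamma_i\leq p\},\qquad
\Rel^M_p=\spn\{r_k\mid\rho_k\leq p\},
\]
we require $r_k\in\Gen^M_{\rho_k}$. The module represented is
$M_p=\Gen^M_p/\Rel^M_p$, with the internal maps induced by inclusion.

For a staircase module, take a generator $e_t$ at each corner $a_t$, and the
relation $e_t-e_{t+1}$ at the coordinatewise maximum $\max(a_t,a_{t+1})$. The
corners below any point $p$ are consecutive, so the relations below $p$
identify all the generators below $p$, as required. Direct sums are represented
block by block.

\section{Hardness of interleaving distance}
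\label{sec:hardness}

The input to both of the following problems is a pair of modules $M,N$ in
graded matrix representation.
\begin{quote}
\textsc{$1$-Interleaving}: Is there a $1$-interleaving of $M$ and $N$?
\end{quote}
\begin{quote}
\textsc{$\alpha$-Approx-Interleaving-Distance}: Output a number between
$d_I(M,N)$ and $\alpha\cdot d_I(M,N)$.
\end{quote}
We deduce their hardness from the next statement, which is proved at the end
of the section.

\begin{theorem}
\label{thm:gap}
A CI instance $(n,P,Q)$ can be turned in polynomial time into modules $M$ and
$N$, each a direct sum of $n$ staircase modules, with the following property.
The least $\eps$ for which $M$ and $N$ are $\eps$-interleaved is $1$ if the
instance has a solution, and $3$ otherwise.
\end{theorem}

\begin{theorem}[Main theorem of~\cite{bbk}]
\label{thm:main}
The problem \textsc{$1$-Interleaving} is NP-complete, and
\textsc{$\alpha$-Approx-Interleaving-Distance} is NP-hard for $1\leq\alpha<3$.
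Both statements remain true when the inputs are direct sums of staircase
modules.
\end{theorem}

\begin{proof}
For the modules of Theorem~\ref{thm:gap}, the CI instance is solvable exactly
when they are $1$-interleaved, and exactly when an $\alpha$-approximation of
$d_I(M,N)$ is less than $3$. So both problems are NP-hard by
Theorem~\ref{thm:ci}.

For membership in NP, let $M$ and $N$ be arbitrary inputs. Given a morphism
$f\colon M\to N^1$, let $A$ be a matrix whose $i$th row represents the image of
the generator $e_i$ of $M$. Then
\begin{equation}
\label{eq:np1}
e_iA\in\Gen^N_{\gamma_i+1}\quad\text{and}\quad r_kA\in\Rel^N_{\rho_k+1}
\qquad\text{for all $i$ and $k$.}
\end{equation}
Conversely, a matrix satisfying \eqref{eq:np1} maps $\Gen^M_p$ into
$\Gen^N_{p+1}$ and $\Rel^M_p$ into $\Rel^N_{p+1}$, and so induces a morphism.
Describe $g\colon N\to M^1$ by a matrix $B$ in the same way. Morphisms are
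determined by their values on generators, so the composite $M\to M^2$ of $f$
and $g$ consists of internal maps exactly when
\begin{equation}
\label{eq:np2}
e_iAB-e_i\in\Rel^M_{\gamma_i+2}\qquad\text{for all $i$.}
\end{equation}
Thus $(A,B)$ is a certificate of polynomial size. Gaussian elimination checks
\eqref{eq:np1}, \eqref{eq:np2} and their counterparts with $M$ and $N$
exchanged.
\end{proof}

\paragraph{Interleavings of subspace modules.}
Call $M$ a \emph{subspace module in $\F^n$} if every $M_p$ is a subspace of
$\F^n$, the internal maps are inclusions, and $M_u=\F^n$ for some $u$.

\begin{lemma}
\label{lem:matrix}
Let $M$ and $N$ be subspace modules in $\F^n$. The morphisms $M\to N$ are the
maps $y\mapsto yA$ given by a single matrix $A$ with $M_pA\subseteq N_p$ for
all $p$. The $\eps$-interleavings are the pairs $(A,B)$ with $AB=I$ such that
$M_pA\subseteq N_{p+\eps}$ and $N_pB\subseteq M_{p+\eps}$ for all $p$.
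\end{lemma}

\begin{proof}
Such a matrix clearly defines a morphism. Conversely, given $f\colon M\to N$,
choose $u$ with $M_u=\F^n$ and let $A$ be the matrix of $f_u$. For any $p$,
choose $q\geq p,u$. By naturality, $f_q=f_u$ and $f_p$ is a restriction of
$f_q$, so $f_p$ is given by $A$. Shifts of subspace modules are subspace
modules, so this applies to both morphisms of an interleaving. The two
interleaving equations then say $AB=I$ and $BA=I$, which are equivalent.
\end{proof}

\paragraph{Construction of the staircases.}
Fix $(n,P,Q)$ and write $j'=n+j$, so that $[2n]$ consists of the two halves
$\{1,\ldots,n\}$ and $\{1',\ldots,n'\}$. Put $d(v,v)=0$, put $d(v,w)=2$ for
distinct $v,w$ in the same half, and for $i,j\in[n]$ put
\[
d(i,j')=\begin{cases}3&\text{if }(i,j)\in P,\\1&\text{otherwise,}\end{cases}
\qquad
d(j',i)=\begin{cases}3&\text{if }(j,i)\in Q,\\1&\text{otherwise.}\end{cases}
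\]
Then $d(t,w)\leq d(t,v)+d(v,w)$. This is clear if $v\in\{t,w\}$. Otherwise the
left side is at most $3$, the right side is at least $2$, and the two sides
have the same parity, since $d$ is odd exactly between different halves.

For $t\in\mathbb{Z}$ let $z_t=(4t,-4t)$. Note that
\begin{equation}
\label{eq:far}
z_v+\eps\geq z_t\ \text{ with }\ t\neq v\quad\text{ implies }\quad\eps\geq4.
\end{equation}
For $w\in[2n]$, define the staircase
\[
S_w=\bigcup_{t\in[2n]}\bigl\langle z_t+d(t,w)\bigr\rangle .
\]

\begin{lemma}
\label{lem:stair}
For $v,w\in[2n]$ and $\eps\geq0$, the following are equivalent:
\[
\text{(a) } d(v,w)\leq\eps;\qquad
\text{(b) } S_v+\eps\subseteq S_w;\qquad
\text{(c) } z_v+\eps\in S_w.
\]
\end{lemma}

\begin{proof}
If (a) holds, then $z_t+d(t,v)+\eps\geq z_t+d(t,w)$ for all $t$, which gives
(b). Since $z_v\in S_v$, (b) implies (c). If (c) holds, then
$z_v+\eps\geq z_t+d(t,w)$ for some $t$. For $t=v$ this is (a), and for
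$t\neq v$ we get $\eps\geq4>d(v,w)$ from \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Define subspace modules in $\F^n$ by
\[
M_p=\spn\{e_i\mid p\in S_i\},\qquad N_p=\spn\{e_j\mid p\in S_{j'}\}.
\]
Each is a direct sum of $n$ staircase modules with $2n$ corners, so its
representation can be computed in polynomial time. A matrix $A$ satisfies
$M_pA\subseteq N_{p+\eps}$ for all $p$ exactly when
$S_i+\eps\subseteq S_{j'}$ whenever $A_{i,j}\neq0$, and symmetrically for $B$.
By Lemmas~\ref{lem:matrix} and~\ref{lem:stair}, the $\eps$-interleavings are
therefore the pairs $(A,B)$ with
\begin{equation}
\label{eq:final}
AB=I,\qquad A_{i,j}=0\ \text{ if }d(i,j')>\eps,\qquad
B_{j,i}=0\ \text{ if }d(j',i)>\eps.
\end{equation}
For $\eps<1$ there is no such pair, as $A$ would be zero. For $1\leq\eps<3$
these pairs are the solutions of $(n,P,Q)$. For $\eps\geq3$ we can take
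$A=B=I$.
\end{proof}

\section{Indecomposable modules}
\label{sec:indec}

In~\cite[Section~5]{bbk}, the modules are made indecomposable by means of $n+1$
projections of $\F^n$. We use the dual device of $n+1$ lines, which keeps us
among subspace modules. Let $b_0=e_1+\dots+e_n$, and let $b_k=e_k$ for
$k\in[n]$. Let $E$ be the subspace module generated by $b_k$ at grade $z_{-k}$
and by $e_1,\ldots,e_n$ at grade $z_{-k}+1$, for $k=0,\ldots,n$. With $M$ and
$N$ as in the last proof, put
\[
\widehat M_p=M_p+E_p,\qquad \widehat N_p=N_p+E_p .
\]

\begin{lemma}
\label{lem:indec}
The modules $\widehat M$ and $\widehat N$ are indecomposable. For every
$\eps\geq0$, they are $\eps$-interleaved exactly when $M$ and $N$ are.
\end{lemma}

\begin{proof}
By \eqref{eq:far}, both modules equal $\spn\{b_k\}$ at $z_{-k}$. So an
endomorphism of either is a matrix having $b_0,\ldots,b_n$ as eigenvectors, and
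such a matrix is a scalar. The projection onto a non-zero proper summand would
not be a scalar, which proves the first claim.

Let $(A,B)$ be an $\eps$-interleaving of $M$ and $N$. Then $\eps\geq1$, so
$E_{p+\eps}=\F^n$ whenever $E_p\neq0$. Hence $(A,B)$ also interleaves
$\widehat M$ and $\widehat N$. For the converse we may assume $\eps<3$, since
$M$ and $N$ are interleaved for all $\eps\geq3$. Let $(A,B)$ be an
$\eps$-interleaving of $\widehat M$ and $\widehat N$, and let $i\in[n]$. We have
$e_i\in\widehat M_{z_i}$, and $E_{z_i+\eps}=0$ by \eqref{eq:far}, so
$e_iA\in N_{z_i+\eps}$. By Lemma~\ref{lem:stair}, $A_{i,j}=0$ if
$d(i,j')>\eps$. The same argument applies to $B$, so \eqref{eq:final} holds.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} also holds with the inputs restricted to indecomposable
modules.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:indec}, it remains to represent $\widehat M$ and $\widehat N$
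in polynomial time. Each is generated by $O(n^2)$ explicit graded vectors. For
every pair $\gamma,\gamma'$ of their grades, possibly equal, put
$q=\max(\gamma,\gamma')$. As relations of grade $q$, take a basis of the linear
dependencies among the generators below $q$. These relations suffice: if any
generators lie below a point $p$, they are exactly the generators below one of
these points $q\leq p$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The hardness of the interleaving distance comes down to the two equations
$(AB)_{c,c}=1$ and $(AB)_{c,x}=0$ in Lemma~\ref{lem:sat}. That lemma and
Theorem~\ref{thm:gap} hold over every field, with the same constructions; in
the proof of the main theorem, finiteness of $\F$ is needed only for membership
in NP.

We have not revisited the further results of~\cite{bbk} on one-sided stability
and noise systems. Nor does our argument say anything about approximation
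factors $\alpha\geq3$. As observed in~\cite{bbk}, the triangle inequality
prevents one from simply replacing the value $3$ in the construction by a
larger one.

\end{document}
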